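# Uniformizing all ladder systems at the successor of a singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be singular with $2^\lambda=\lambda^+$. Shelah forced uniformization on a non-reflecting stationary $S\subseteq S^{\lambda^+}_{\mathrm{cf}(\lambda)}$, restricting either the ladder systems or the colourings. He also proved that some restriction is unavoidable when $\lambda$ is strong limit. We remove both restrictions while keeping $2^\lambda=\lambda^+$: consistently, every ladder system on $S$ has $\mu$-uniformization for every $\mu<\lambda$. No large cardinals are used, and GCH can be kept below any prescribed regular $\theta\in[\mathrm{cf}(\lambda),\lambda)$. Complementary ZFC results show that the number of colours and the size of the ladders are optimal.

## Annotated Content

**§0 Introduction**

**§1 What $2^\lambda=\lambda^+$ forbids**

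[We bound the colours and the sets that can be uniformized. We also show that, for ladders, uniformization on a club suffices.]

**§2 Forcing for successor of singular: uniformizing on intervals**

[Preserving GCH, we force that one function can take prescribed constant values on long intervals below almost every $\delta\in S$. It follows that Shelah's guessing of equalities may fail for $\lambda$ colours.]

**§3 Coding all $\mathrm{cf}(\lambda)$-sequences along a free family**

[We force $2^\theta=\lambda^+$ so that every new $\mathrm{cf}(\lambda)$-sequence from $\theta$ is read off a generic function along an old sequence.]

**§4 All ladder systems have uniformization; Whitehead groups**

[We combine §2 and §3 and draw conclusions.]

## §0 Introduction

Throughout, $\lambda$ is singular, $\sigma=\mathrm{cf}(\lambda)$, $\kappa=\lambda^+$, and $S\subseteq S^\kappa_\sigma=\{\delta<\kappa:\mathrm{cf}(\delta)=\sigma\}$ is stationary. In forcing, $q\ge p$ means that $q$ is stronger, and $\chi$ is a large enough regular cardinal.

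**0.1 Definition.** 1) An *$S$-system* is a sequence $\bar A=\langle A_\delta:\delta\in S\rangle$ with $A_\delta\subseteq\delta=\sup(A_\delta)$. It is a *ladder system* if every $A_\delta$ has order type $\sigma$.

2) A *colouring* of $\bar A$ is a sequence of functions $c_\delta:A_\delta\to\lambda$. It is *bounded* if each $c_\delta$ has range bounded in $\lambda$. A function $f:\kappa\to\lambda$ *uniformizes it at $\delta$* if $f$ and $c_\delta$ agree on an end segment of $A_\delta$.

3) $\bar A$ has *$\mu$-uniformization* if for every colouring with values in $\mu$, some $f$ uniformizes it at every $\delta\in S$. We add *on a club* if this is required only for $\delta\in S\cap E$, for some club $E$ depending on the colouring.

4) $A_\delta$ is *$\theta$-thin* if there is $\beta<\delta$ such that $|A_\delta\cap[\beta,\gamma)|<\theta$ for all $\gamma<\delta$.

**0.2 Theorem.** Assume

- (a) GCH holds and $S$ does not reflect,
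- (b) $\sigma\le\theta=\mathrm{cf}(\theta)<\lambda$.

*Then* in some forcing extension with the same cofinalities:

1. $S$ is stationary, $2^\mu=\kappa$ for $\theta\le\mu\le\lambda$, and $2^\mu=\mu^+$ for all other infinite $\mu$.
2. Every ladder system on $S$ has $\mu$-uniformization for every $\mu<\lambda$. Moreover, every bounded colouring of it is uniformized at all $\delta\in S$ by one function.
3. For every $S$-system $\bar A$ the following are equivalent:
   - (i) $A_\delta$ is $\theta$-thin for all $\delta\in S$ outside a non-stationary set;
   - (ii) $\bar A$ has 2-uniformization on a club;
   - (iii) every bounded colouring of $\bar A$ can be uniformized on a club.

For example, over $L$ we get $2^{\aleph_n}=2^{\aleph_\omega}=\aleph_{\omega+1}$ and GCH below $\aleph_n$, for any chosen $n$, with uniformization for all ladder systems on a stationary subset of $S^{\aleph_{\omega+1}}_{\aleph_0}$.

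The closest earlier result is [Sh:667, 2.9–2.11], which continues [Sh:186] and [Sh:587]. There $\lambda$ is strong limit and $2^\lambda=\kappa$. Uniformization is forced for systems adapted to sets fixed in advance, and for arbitrary small sets when each $c_\delta$ is constant. As noted in 2.10B there, the two cases cannot be merged. Indeed, by [Sh:667, 1.1], every stationary $S$ then carries a ladder system $\langle\gamma^\delta_i:\delta\in S,i<\sigma\rangle$ such that

$(\dagger)$ if $\mu<\lambda$ and $f:\kappa\to\mu$, then for stationarily many $\delta\in S$ we have $f(\gamma^\delta_{2i})=f(\gamma^\delta_{2i+1})$ for all $i<\sigma$.

See also [Ri, §2]. In the theorems on diamond, assumptions on the power function below $\lambda$ were eventually eliminated ([Sh:922], [Ze]). Theorem 0.2 shows that this cannot be done for $(\dagger)$. Without "strong limit" the two cases can be merged, and $(\dagger)$ may fail already for $\mu=2$.

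Martin's axiom, the usual tool for uniformizing all ladder systems [DS], would require $2^{\aleph_0}>\kappa$. Some non-reflection is needed in 0.2, since $2^\lambda=\kappa$ and $\square^*_\lambda$ imply $\diamondsuit_S$ when $S$ reflects stationarily often [Ze].

## §1 What $2^\lambda=\lambda^+$ forbids

Here $\lambda$ need not be strong limit. The first fact uses the stabilization argument of [Sh:922], and we claim no novelty for the method.

**1.1 Fact.** Assume $2^\lambda=\kappa$, and let $\beta^\delta_i<\delta$ for $\delta\in S$, $i<\sigma$. *Then* there are sets $P^\delta_i$ of cardinality $<\lambda$ such that for every $f:\kappa\to\lambda$, for stationarily many $\delta\in S$,
$$f\restriction\beta^\delta_i\in P^\delta_i\quad\text{for all }i<\sigma.$$

*Proof.* Let $\langle h_\alpha:\alpha<\kappa\rangle$ list all functions from $\sigma^+\times\beta$ to $\lambda$, for $\beta<\kappa$. Write each $\delta\in S$ as an increasing union $\bigcup_{j<\sigma}a^\delta_j$ with $|a^\delta_j|<\lambda$. Assuming that the fact fails, we choose $f_\xi,E_\xi$ by induction on $\xi<\sigma^+$.

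Say that $\alpha$ *fits* $(\delta,i,\xi)$ if $h_\alpha$ has domain $\sigma^+\times\beta^\delta_i$ and $h_\alpha(\zeta,-)=f_\zeta\restriction\beta^\delta_i$ for all $\zeta<\xi$. Let $j_\xi(\delta,i)$ be the least $j$ such that some member of $a^\delta_j$ fits. Put
$$P^\delta_{i,\xi}=\{h_\alpha(\xi,-):\alpha\in a^\delta_{j_\xi(\delta,i)}\text{ fits }(\delta,i,\xi)\},$$
or $\emptyset$ if there is no such $j$. Let $f_\xi$ and the club $E_\xi$ witness that these sets are not as required.

Choose $\delta\in S\cap\bigcap_\xi E_\xi$ such that for each $\beta<\delta$ the function $(\xi,\gamma)\mapsto f_\xi(\gamma)$ on $\sigma^+\times\beta$ is $h_\alpha$ for some $\alpha<\delta$. Then $j_\xi(\delta,i)<\sigma$ is always defined and is non-decreasing in $\xi$. So for some $\xi<\sigma^+$ we have $j_{\xi+1}(\delta,i)=j_\xi(\delta,i)$ for all $i$. This gives $f_\xi\restriction\beta^\delta_i\in P^\delta_{i,\xi}$ for all $i$, contradicting $\delta\in E_\xi$. $\square_{1.1}$

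**1.2 Conclusion.** Assume $2^\lambda=\kappa$.

1) No $S$-system has $\lambda$-uniformization on a club.

2) If $2^\theta>\lambda$ and $A_\delta$ is not $\theta$-thin for stationarily many $\delta\in S$, then $\bar A$ does not have 2-uniformization on a club.

3) If $2^{<\sigma}\ge\lambda$, then some ladder system on $S$ does not have 2-uniformization on a club.

*Proof.* For $\delta$ in a stationary $S'\subseteq S$ we choose $\langle\beta^\delta_i:i<\sigma\rangle$ increasing with limit $\delta$, and apply 1.1 to $S'$. It suffices to find sets $Z_i\subseteq A_\delta\cap[\beta^\delta_i,\beta^\delta_{i+1})$, each with a colouring that no member of $P^\delta_{i+1}$ extends.

In 1), arrange that every interval meets $A_\delta$, and let $Z_i$ be a singleton. In 2), let $S'$ be the given set and arrange $|Z_i|=\theta$. In 3), let $S'$ consist of limits of multiples of $\lambda$, and arrange $\beta^\delta_{i+1}\ge\beta^\delta_i+\lambda$. Choose $Z_i\ne\emptyset$ with $|Z_i|<\sigma$ and $2^{|Z_i|}>|P^\delta_{i+1}|$, and define $A_\delta=\bigcup_iZ_i$. $\square_{1.2}$

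For $\omega_1$, a result like the next one is [EMS, Theorem 16].

**1.3 Fact.** Assume

- (a) $S$ does not reflect,
- (b) every ladder system on $S$ has $\sigma$-uniformization on a club.

*Then* a colouring of a ladder system that can be uniformized on a club can be uniformized at every $\delta\in S$.

*Proof.* By (a) and the standard induction, any ladders indexed by a bounded subset of $S$ have pairwise disjoint end segments. Applying this between consecutive points of a club $E$, we get:

$(*)$ Any ladders $L_\delta$ indexed by a subset of $S\setminus E$ have pairwise disjoint end segments, with that of $L_\delta$ lying above $E\cap\delta$.

Let $f$ uniformize the colouring $\bar c$ of $\bar L$ on $S\cap E$. Let $L'_\delta$, for $\delta\in S\setminus E$, be the end segments given by $(*)$. For $\eta\in S\cap E$ put
$$K_\eta=\{\delta\in S\setminus E:L'_\delta\cap L_\eta\ne\emptyset\}.$$
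Then $K_\eta\subseteq\eta$, and $|K_\eta\cap\beta|\le|L_\eta\cap\beta|<\sigma$ for $\beta<\eta$. So $K_\eta$ is either bounded in $\eta$ or a ladder. For $\delta\in K_\eta$ choose $k_\eta(\delta)<\sigma$ such that $L'_\delta\cap L_\eta$ lies among the first $k_\eta(\delta)$ members of $L'_\delta$.

Consider those $\eta$ for which $K_\eta$ is a ladder. By (b), some $k^1:\kappa\to\sigma$ uniformizes the functions $k_\eta$ for all such $\eta$ in a club $E_1$. By $(*)$, some $k^2:\kappa\to\sigma$ does so for all such $\eta\notin E_1$.

Obtain $L''_\delta$ from $L'_\delta$ by deleting its first $\max\{k^1(\delta),k^2(\delta)\}$ members. For each $\eta\in S\cap E$, the set of $\delta$ with $L''_\delta\cap L_\eta\ne\emptyset$ is bounded in $\eta$. So we may redefine $f$ to be $c_\delta$ on each $L''_\delta$ without harm at any such $\eta$. $\square_{1.3}$

## §2 Forcing for successor of singular: uniformizing on intervals

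We use Shelah's trees of conditions from [Sh:587] and [Sh:667, §2]. Theorem 2.2 is a variant of [Sh:667, 2.10(b)–(d)]. We need this particular form, so we prove it in full.

**2.1 Hypothesis.**

- (a) GCH holds and $S$ does not reflect.
- (b) $\langle\lambda_i:i<\sigma\rangle$ is an increasing sequence of regular cardinals with limit $\lambda$, and $\lambda_0>\sigma$.
- (c) Every $\delta\in S$ is a limit of multiples of $\lambda$. This discards only a non-stationary set.

A *frame* for $\delta$ is an increasing continuous sequence $\langle\beta_i:i<\sigma\rangle$ with limit $\delta$ such that $\mathrm{cf}(\beta_{i+1})=\lambda_i^+$. By (c) we can fix a default frame for each $\delta\in S$.

**2.2 Theorem.** Some forcing notion $\mathbb P$ adds no $\lambda$-sequences of ordinals and preserves cofinalities, GCH and the stationarity of $S$, while adding frames $\langle\beta^\delta_i:i<\sigma\rangle$, $\delta\in S$, with the following property in $V^{\mathbb P}$.

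$\circledast$ If $\gamma^\delta_i<\beta^\delta_{i+1}$ and $e^\delta_i<\lambda_i$ for $\delta\in S$, $i<\sigma$, *then* there are $t:\kappa\to\lambda$ and a club $E$ such that for every $\delta\in S\cap E$, for all large $i<\sigma$, the function $t$ is constantly $e^\delta_i$ on $[\beta^\delta_i,\gamma^\delta_i)$.

**2.3 Fact.** Let $\sigma<\rho=\mathrm{cf}(\rho)<\lambda$ and $F:{}^{<\rho}\kappa\to\kappa$. *Then* there is an increasing continuous sequence $\langle\alpha_\varepsilon:\varepsilon\le\rho\rangle$ in $\kappa\setminus S$ with $\alpha_0>F(\emptyset)$ and $\alpha_{\varepsilon+1}>F(\langle\alpha_{\varepsilon'}:\varepsilon'\le\varepsilon\rangle)$.

*Proof.* Choose an increasing continuous $\langle\gamma_\varepsilon:\varepsilon\le\rho\rangle$ with $\gamma_0>F(\emptyset)$ and $\gamma_{\varepsilon+1}>F(s)$ for every increasing sequence $s$ from $\{\gamma_{\varepsilon'}:\varepsilon'\le\varepsilon\}$. This is possible as $2^\rho<\kappa$. Now $\gamma_\rho\notin S$, and $\gamma_\varepsilon\notin S$ for a club of $\varepsilon<\rho$. Take the corresponding subsequence. $\square_{2.3}$

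We use 2.3 in recursions that produce conditions of heights $\alpha_\varepsilon$. With a fixed choice function, each stage is determined by the heights chosen so far, and the next height only has to exceed a bound computed from them. So 2.3 lets us keep all heights outside $S$.

**2.4 Definition.** 1) A *task* is a family $\langle\gamma^\delta_i,e^\delta_i:\delta\in S,i<\sigma\rangle$ as in $\circledast$. A function $t$ is *good at $\delta$* if for all large $i$ it is constantly $e^\delta_i$ on $[\beta^\delta_i,\gamma^\delta_i)$.

2) $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\kappa^+\rangle$ is the following iteration with supports of size $\le\lambda$. Its limit is $\mathbb P=\mathbb P_{\kappa^+}$.

- $\mathbb Q_0$ consists of the pairs $(\alpha,b)$, where $\alpha<\kappa$ and $b$ assigns a frame to each $\delta\in S\cap(\alpha+1)$. It is ordered by end extension.
- At stage $\xi>0$ we are given a $\mathbb P_\xi$-name of a task. $\mathbb Q_\xi$ consists of the triples $(\alpha,t,C)$, where $\alpha<\kappa$, $t:\alpha\to\lambda$, $C\subseteq\alpha+1$ is closed, and $t$ is good at every $\delta\in C\cap S$. We let $(\alpha,t,C)\le(\alpha',t',C')$ if $t\subseteq t'$ and $C'\cap(\alpha+1)=C$.

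3) A condition $p$ is *flat of height $\alpha$* if $0$ is in its support and each $p(\zeta)$, for $\zeta$ in the support, is the canonical name of an object of $V$ with first entry $\alpha$.

Two operations produce stronger flat conditions. In both cases this is checked by induction on the coordinates.

*Padding.* We may raise the height and enlarge the support. We use default frames at coordinate $0$, extend each $t$ by a constant of our choice, and leave each $C$ unchanged. A new coordinate starts from $(0,\emptyset,\emptyset)$. We may also add the new height to $C$ if it is not in $S$.

*Union.* Take an increasing sequence of flat conditions, of limit length $<\kappa$, whose heights strictly increase to some $\alpha\notin S$. Take coordinatewise unions and add $\alpha$ to each $C$.

**2.5 Claim.** For $1\le\xi\le\kappa^+$:

- (a) the flat conditions are dense in $\mathbb P_\xi$;
- (b) $\mathbb P_\xi$ adds no $\lambda$-sequences of ordinals;
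- (c) $\mathbb P_\xi$ is $\kappa^+$-c.c., and has a dense subset of size $\kappa$ if $\xi<\kappa^+$.

*Proof.* We use induction on $\xi$. Clause (a) is trivial for $\xi=1$, and follows from the induction hypothesis if $\mathrm{cf}(\xi)\ge\kappa$. If $\xi=\zeta+1$, extend $p\restriction\zeta$ to a flat condition deciding $p(\zeta)$, and pad both to a common height.

In the remaining case, let $\langle\xi_j:j\le\mathrm{cf}(\xi)\rangle$ be increasing continuous from $1$ to $\xi$. We build an increasing sequence of flat $r_j\in\mathbb P_{\xi_j}$ with $r_j\ge p\restriction\xi_j$. At a successor step, apply the induction hypothesis to $r_j{}^\frown p\restriction[\xi_j,\xi_{j+1})$ and pad. At limits take unions, using 2.3 with some $\rho>\mathrm{cf}(\xi)$.

By (a) and 2.3, the intersection of fewer than $\lambda$ dense open sets is dense. Since $\lambda$ is singular, (b) follows.

For (c), recall that $\kappa^\lambda=\kappa$. Among $\kappa^+$ flat conditions, the $\Delta$-system lemma gives two of the same height that agree on their common support. Their union as functions is a common extension. For $\xi<\kappa^+$ there are only $\kappa$ flat conditions. $\square_{2.5}$

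By 2.5, $\mathbb P$ preserves cofinalities and GCH. Also, the usual bookkeeping ensures that every task in $V^{\mathbb P}$ is used at some stage. The generic object at that stage gives $t$ and $E$ as in $\circledast$. It remains to prove that $S$ stays stationary.

**2.6 Definition.** Let $i\le\sigma$ and $\bar w=\langle w_j:j<i\rangle$, where $w_j\subseteq\kappa^+\setminus\{0\}$ and $|w_j|\le\lambda_j$.

1) $T(\bar w)$ is the set of functions $\nu$ on $\{(j,\zeta):j<i,\ \zeta\in w_j\}$ with $\nu(j,\zeta)\in\lambda_j\times\lambda_j^+$. We write $\nu|\xi$ for the restriction to pairs with $\zeta<\xi$, and $\nu[l]$ for the restriction to pairs with $j<l$.

2) A *$\bar w$-tree* is a family $\langle p_\nu:\nu\in T(\bar w)\rangle$ of flat conditions with a common height and a common support containing $\bigcup_jw_j$, such that $p_\nu(\zeta)$ depends only on $\nu|(\zeta+1)$.

**2.7 Claim.** Assume

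- (a) $\bar w$ has length $i<\sigma$, and $\bar p$ is a $\bar w$-tree of height $\beta$ and support $u$,
- (b) $w_i\subseteq u\setminus\{0\}$ and $|w_i|\le\lambda_i$,
- (c) $\eta<\kappa$ and $\dot D$ is a $\mathbb P$-name of a club of $\kappa$.

*Then* there are a $\bar w^\frown\langle w_i\rangle$-tree $\bar q$ of some height $\beta'>\eta$, and an increasing sequence $\langle\alpha_\varepsilon:\varepsilon<\lambda_i^+\rangle$ above $\beta$ with limit $\beta'$, such that for every $\nu$:

- $(\alpha)$ $q_\nu\ge p_{\nu[i]}$;
- $(\beta)$ $q_\nu\Vdash\dot D\cap(\beta,\beta')\ne\emptyset$;
- $(\gamma)$ if $\zeta\in w_i$ and $\nu(i,\zeta)=(e,\varepsilon)$, then the function in $q_\nu(\zeta)$ is constantly $e$ on $[\beta,\alpha_\varepsilon)$.

*Proof.* Let $\rho=\lambda_i^+$ and $T=T(\bar w^\frown\langle w_i\rangle)$. Then $|T|\le\rho^{\lambda_i}=\rho$. Choose a one-to-one map $\nu\mapsto\varepsilon(\nu)$ from $T$ into $\rho$ such that $\varepsilon(\nu)$ is at least the second entry of $\nu(i,\zeta)$ for every $\zeta\in w_i$.

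By *$\nu$-padding* we mean padding with the first entry of $\nu(i,\zeta)$ at each $\zeta\in w_i$, and with $0$ at the other nonzero coordinates. No $C$ is changed.

We build trees $\bar r^\varepsilon$ indexed by $T$, for $\varepsilon\le\rho$, increasing at each $\nu$. Their heights $\alpha_\varepsilon>\max\{\beta,\eta\}$ are supplied by 2.3. Let $r^0_\nu$ be the $\nu$-padding of $p_{\nu[i]}$, and take unions at limits. If $\varepsilon$ is not of the form $\varepsilon(\nu^*)$, obtain $r^{\varepsilon+1}_\nu$ by $\nu$-padding.

Suppose $\varepsilon=\varepsilon(\nu^*)$. Choose a flat $r\ge r^\varepsilon_{\nu^*}$ that forces into $\dot D$ some ordinal strictly between $\beta$ and the height of $r$. For $\nu\in T$, let $\Delta(\nu)$ be the largest $\xi\le\kappa^+$ with $\nu|\xi=\nu^*|\xi$. Define $r'_\nu$, with the height and support of $r$, as follows:

- below $\Delta(\nu)$ it agrees with $r$;
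- from $\Delta(\nu)$ on it agrees with the $\nu$-padding of $r^\varepsilon_\nu$.

Since $r^\varepsilon_\nu\restriction\Delta(\nu)=r^\varepsilon_{\nu^*}\restriction\Delta(\nu)$, this is a flat condition above $r^\varepsilon_\nu$. Whether $\Delta(\nu)\le\zeta$ depends only on $\nu|(\zeta+1)$, so the $r'_\nu$ form a tree. Let $r^{\varepsilon+1}_\nu$ be the $\nu$-padding of $r'_\nu$ to height $\alpha_{\varepsilon+1}$.

Put $\bar q=\bar r^\rho$. Clauses $(\alpha)$ and $(\beta)$ hold by construction. For $(\gamma)$, let $\nu(i,\zeta)=(e,\varepsilon)$. If $\varepsilon(\nu^*)<\varepsilon$, then $\nu^*(i,\zeta)\ne\nu(i,\zeta)$, so $\Delta(\nu)\le\zeta$ at that step. Hence up to height $\alpha_\varepsilon$, the function at coordinate $\zeta$ of the node $\nu$ is extended only by the constant $e$. $\square_{2.7}$

**2.8 Claim.** $\mathbb P$ preserves the stationarity of $S$.

*Proof.* Let $p$ be flat and let $\dot D$ name a club. As $\lambda^{<\sigma}=\lambda$, there is $M\prec(H(\chi),\in)$ of size $\lambda$, closed under sequences of length $<\sigma$, containing all our parameters, with $\delta=M\cap\kappa\in S$. Fix a sequence $\langle\eta_i:i<\sigma\rangle$ cofinal in $\delta$.

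By induction on $i<\sigma$ we choose a $\langle w_j:j<i\rangle$-tree $\bar p^i\in M$, of height $\beta_i$ and support $u_i$, and a set $w_i\in M$. The tree $\bar p^0$ consists of $p$.

Given $\bar p^i$, write in $M$ the set $u_i\setminus\{0\}$ as an increasing union $\bigcup_{l<\sigma}u_{i,l}$ with $|u_{i,l}|\le\lambda_l$. Put $w_i=\bigcup_{j\le i}u_{j,i}$. Apply 2.7 in $M$ with $\eta_i$, getting $\bar p^{i+1}$ and $\langle\alpha^i_\varepsilon:\varepsilon<\lambda_i^+\rangle$.

For limit $i$, let $p^i_\nu$ be the union of $\langle p^j_{\nu[j]}:j<i\rangle$. Its height has cofinality $<\sigma$, so is not in $S$. The tree $\bar p^i$ lies in $M$ by closure.

Now $\langle\beta_i:i<\sigma\rangle$ is a frame for $\delta$. Let $u=\bigcup_iu_i$. Every $\zeta\in u\setminus\{0\}$ belongs to $w_i$ for all large $i$.

We define a condition $q$ with support $u$. Let $q(0)$ have height $\delta$, extend the $0$-th coordinates of all the trees, and assign this frame to $\delta$.

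Work above $q(0)$. For $\zeta\in w_i$, let $\dot\nu(i,\zeta)$ be the $\mathbb P_\zeta$-name for the pair
$$\bigl(e^\delta_i,\ \min\{\varepsilon:\gamma^\delta_i\le\alpha^i_\varepsilon\}\bigr),$$
computed from the task used at stage $\zeta$. Then $\dot\nu|(\zeta+1)$ is a $\mathbb P_\zeta$-name, and by 2.5(b) it is forced to lie in $V$. So for $\zeta\in u\setminus\{0\}$ we can let $q(\zeta)$ be the $\mathbb P_\zeta$-name for
$$\Bigl(\delta,\ \bigcup_it_i,\ \{\delta\}\cup\bigcup_iC_i\Bigr),\qquad\text{where }(\beta_i,t_i,C_i)=p^i_{\dot\nu[i]}(\zeta)\text{ for those }i\text{ with }\zeta\in u_i.$$

We prove by induction on $\xi\in[1,\kappa^+]$:

$(*)_\xi$ We have $q\restriction\xi\in\mathbb P_\xi$. If $\nu\in T(\langle w_i:i<\sigma\rangle)$ and $r\in\mathbb P_\xi$ is above $q\restriction\xi$ and forces $\dot\nu|\xi=\nu|\xi$, then $r\ge p^i_{\nu[i]}\restriction\xi$ for all $i$.

The case $\xi=1$ is clear, and limit stages are checked coordinatewise. So let $\xi=\zeta+1$, where we may assume $\zeta\in u$. Suppose $r\ge q\restriction\zeta$ decides $\dot\nu|(\zeta+1)$ to be $\nu|(\zeta+1)$.

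By $(*)_\zeta$, $r$ forces that each $p^i_{\nu[i]}(\zeta)$ belongs to $\dot{\mathbb Q}_\zeta$. Hence it forces that $\bigcup_it_i$ is good at every point of $S\cap\bigcup_iC_i$. By 2.7$(\gamma)$ and the definition of $\dot\nu$, it also forces that $\bigcup_it_i$ is good at $\delta$. Thus $r$ forces that $q(\zeta)$ is a condition extending every $p^i_{\nu[i]}(\zeta)$. Such $r$ are dense above $q\restriction\zeta$, and $(*)_\xi$ follows.

Finally let $r\ge q$ decide $\dot\nu$. Then $r\ge p$, and by 2.7$(\beta)$, $r$ forces that $\dot D$ is unbounded in $\delta$. So $r\Vdash\delta\in\dot D\cap S$. $\square_{2.8}\ \square_{2.2}$

**2.9 Application.** In $V^{\mathbb P}$, let $\bar A$ be an $S$-system with $|A_\delta|<\lambda$ for all $\delta$. Then some $f:\kappa\to\lambda$ is one-to-one on an end segment of $A_\delta$ for every $\delta\in S$ in a club. So even under GCH, $(\dagger)$ cannot be improved to $\mu=\lambda$.

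*Proof.* Apply $\circledast$ with $e^\delta_i=i$ and $\gamma^\delta_i>\beta^\delta_i$, choosing $\gamma^\delta_i$ above $A_\delta\cap\beta^\delta_{i+1}$ whenever $\lambda_i\ge|A_\delta|$. Each maximal interval on which $t$ is constant is bounded in $\kappa$, so has an injection into $\lambda$. Let $f(\gamma)$ code $t(\gamma)$ together with the image of $\gamma$ under the injection of its interval. $\square_{2.9}$

## §3 Coding all $\sigma$-sequences along a free family

Each step of the next iteration is a form of almost disjoint coding [JS]. The point is to iterate it $\theta^+$ times, so that the sequences added by the coding are themselves coded.

**3.1 Hypothesis.**

- (a) GCH holds, $\langle\lambda_i:i<\sigma\rangle$ is as in 2.1(b), and $\sigma\le\theta=\mathrm{cf}(\theta)<\lambda_0$.
- (b) $X=\bigcup_{i<\sigma}\{i\}\times\lambda_i$. For $\alpha<\kappa$ we have $\eta_\alpha\in\prod_i\lambda_i$, with graph $F_\alpha\subseteq X$.
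- (c) The family is *free*: for each $W\in[\kappa]^{\le\lambda}$ there are pairwise disjoint sets $F'_\alpha\subseteq F_\alpha$, $\alpha\in W$, with $|F_\alpha\setminus F'_\alpha|<\sigma$.

**3.2 Theorem.** There are a forcing notion $\mathbb R$ and names $\dot B_\varepsilon$, $\varepsilon<\theta^+$, of functions from $X$ to $\theta$ such that:

- (a) $\mathbb R$ is $\theta^+$-c.c., adds no sequences of ordinals of length $<\theta$, and has a dense subset of size $\le\kappa$;
- (b) for every name $\dot s$ of a function from $\sigma$ to $\theta$ there are $\varepsilon<\theta^+$ and $\alpha<\kappa$ such that the trivial condition forces
$$\dot B_\varepsilon(i,\eta_\alpha(i))=\dot s(i)\quad\text{for all large }i<\sigma;$$
- (c) $\Vdash 2^\theta=2^\lambda=\kappa$.

**3.3 Definition.** 1) For $Y\subseteq X$ let $a(Y)=\{\alpha<\kappa:|F_\alpha\cap Y|=\sigma\}$. Call $Y$ *admissible* if

- $|a(Y)|<\theta$,
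- $|F_\alpha\setminus Y|<\sigma$ for each $\alpha\in a(Y)$,
- $|Y\setminus\bigcup_{\alpha\in a(Y)}F_\alpha|<\theta$.

2) Given functions $c_\alpha:F_\alpha\to\theta$ for $\alpha<\kappa$, let $\mathbb Q(\bar c)$ consist of the functions $q:Y\to\theta$ such that $Y$ is admissible and, for each $\alpha\in a(Y)$, $q$ differs from $c_\alpha$ at fewer than $\sigma$ points of $F_\alpha\cap Y$. The order is inclusion.

3) $\langle\mathbb R_\varepsilon:\varepsilon\le\theta^+\rangle$ is the iteration with supports of size $<\theta$ defined as follows. At stage $\varepsilon$ let $\langle\dot s_{\varepsilon,\alpha}:\alpha<\kappa\rangle$ list all $\mathbb R_\varepsilon$-names of functions from $\sigma$ to $\theta$, up to forced equality. This is possible by 3.5(b) below at stage $\varepsilon$, since $\kappa^\theta=\kappa$. Put $\dot c_{\varepsilon,\alpha}(i,\eta_\alpha(i))=\dot s_{\varepsilon,\alpha}(i)$, and force with $\mathbb Q(\langle\dot c_{\varepsilon,\alpha}:\alpha<\kappa\rangle)$.

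We let $\mathbb R=\mathbb R_{\theta^+}$, and let $\dot B_\varepsilon$ name the union of the generic filter at stage $\varepsilon$.

An admissible set is determined by fewer than $\theta$ ordinals. Although we make no closure claim for $\mathbb R$, inside suitable models it behaves like $\theta$-Cohen forcing.

**3.4 Definition.** Let $\xi\le\theta^+$. Call $M\prec(H(\chi),\in)$ *suitable* if it has size $\theta^+$, is closed under $\theta$-sequences, and contains the objects of 3.1 and the iteration up to $\xi$. For such $M$ fix sets $F'_\alpha$ as in 3.1(c) for $W=M\cap\kappa$.

1) The *pieces* are the sets $F'_\alpha$ for $\alpha\in W$, and the singletons of the remaining points of $X\cap M$. They partition $X\cap M$, and each belongs to $M$.

2) A *$\xi$-pattern* is a function $d$ whose domain consists of fewer than $\theta$ pairs $(\varepsilon,Z)$, with $\varepsilon<\xi$ and $Z$ a piece. Each value $d(\varepsilon,Z)$ is a partial function from $Z$ to $\theta$ of size $<\sigma$.

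3) The *default function* at stage $\varepsilon$ is $\dot c_{\varepsilon,\alpha}$ on the piece $F'_\alpha$, and $0$ on a singleton piece. For a pattern $d$, let $p_d(\varepsilon)$ name the function on $\bigcup\{Z:(\varepsilon,Z)\in\mathrm{Dom}(d)\}$ which equals $d(\varepsilon,Z)$ where this is defined, and equals the default elsewhere.

Note that if $\alpha\notin W$ then $|F_\alpha\cap M|<\sigma$. Otherwise $F_\alpha\cap M$ belongs to $M$, and it determines $\alpha$ by 3.1(c). Hence a union $Y$ of fewer than $\theta$ pieces is admissible, with $a(Y)=\{\alpha\in W:F'_\alpha\subseteq Y\}$.

It follows that $p_d\in\mathbb R_\xi\cap M$. Also $d\subseteq d'$ implies $p_d\le p_{d'}$, and an increasing union of fewer than $\theta$ patterns is a pattern.

**3.5 Claim.** Let $\xi\le\theta^+$.

- (a) If $M$ is suitable, $d$ is a $\xi$-pattern and $p_d\le p\in\mathbb R_\xi\cap M$, then $p\le p_{d'}$ for some $\xi$-pattern $d'\supseteq d$.
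- (b) $\mathbb R_\xi$ is $\theta^+$-c.c., adds no sequences of ordinals of length $<\theta$, and has a dense subset of size $\le\kappa$.

*Proof.* We use induction on $\xi$, the case $\xi=0$ being trivial. Write $d\restriction\zeta$ for the part of $d$ with first coordinates below $\zeta$. We first prove (a).

*Case 1: $\xi=\varepsilon+1$.* By (b) for $\varepsilon$, some $r\ge p\restriction\varepsilon$ in $M$ decides the domain $Y$ of $p(\varepsilon)$. Then $Y$ and $a(Y)$ are subsets of $M$. The set $Y$ is covered by the pieces $F'_\alpha$, $\alpha\in a(Y)$, together with fewer than $\theta$ further points. So it meets fewer than $\theta$ pieces.

For each such piece $Z$ with $(\varepsilon,Z)\notin\mathrm{Dom}(d)$, let $\dot h_Z$ name the restriction of $p(\varepsilon)$ to those points of $Z\cap Y$ where it differs from the default. This restriction has size $<\sigma$. For $Z=F'_\alpha$ with $\alpha\in a(Y)$ this holds by 3.3(2), and for the other pieces $|Z\cap Y|<\sigma$.

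The family of these names belongs to $M$. So we can strengthen $r$ in $M$ to decide each $\dot h_Z$, say as $h_Z$. By induction there is an $\varepsilon$-pattern $d_1\supseteq d\restriction\varepsilon$ with $p_{d_1}\ge r$. Let $d'$ be $d_1\cup d$ together with the values $d'(\varepsilon,Z)=h_Z$. Then $p_{d_1}$ forces $p(\varepsilon)\subseteq p_{d'}(\varepsilon)$, as required.

*Case 2: $\mathrm{cf}(\xi)\ge\theta$.* Both $p$ and $d$ lie below some earlier stage, so the induction hypothesis applies.

*Case 3: $\xi$ is a limit and $\mathrm{cf}(\xi)<\theta$.* Let $\langle\xi_j:j\le\mathrm{cf}(\xi)\rangle$ be increasing continuous from $0$ to $\xi$. We build an increasing sequence of $\xi_j$-patterns $d_j\supseteq d\restriction\xi_j$ with $p_{d_j}\ge p\restriction\xi_j$. At a successor step apply the induction hypothesis to the pattern $d_j\cup d\restriction\xi_{j+1}$ and the condition $p_{d_j}{}^\frown p\restriction[\xi_j,\xi_{j+1})$. At limits take unions.

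Now we prove (b). Given a condition and fewer than $\theta$ dense open sets, take a suitable $M$ containing all of them. By (a) and elementarity, we can meet these sets along an increasing sequence of patterns, and then take its union.

Given $\theta^+$ conditions, take a suitable $M$ containing each of them, and extend them to conditions of the form $p_d$. We have $\theta^{<\theta}=\theta$, and each $d(\varepsilon,Z)$ has at most $\theta$ possible values. So by the $\Delta$-system lemma two of the patterns agree on their common domain, and the corresponding conditions are compatible.

Finally, the conditions $p_d$, as $M$ varies, are dense. The condition $p_d$ depends only on $d$, and there are at most $\kappa^\theta=\kappa$ possible $d$. $\square_{3.5}$

*Proof of 3.2.* Clause (a) is 3.5(b).

Any given point of $X$ and any given $\alpha<\kappa$ lie in a suitable $M$, and pieces can be added to patterns freely. So it is forced that $\dot B_\varepsilon$ is total and differs from $\dot c_{\varepsilon,\alpha}$ at fewer than $\sigma$ points of $F_\alpha$. By the $\theta^+$-c.c., every $\dot s$ as in (b) is forced equal to an $\mathbb R_\varepsilon$-name for some $\varepsilon<\theta^+$, hence to some $\dot s_{\varepsilon,\alpha}$. This proves (b).

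For (c), choose $\lambda$ pairwise disjoint sets of size $\theta$, each contained in one level $\{i\}\times\lambda_i$, and enumerate each in order type $\theta$. An admissible set meets each level in fewer than $\theta$ points, and stays admissible when finitely many points are added. By density, $B_0$ induces pairwise distinct functions from $\theta$ to $\theta$ on these sets. So $2^\theta\ge\lambda$, and hence $2^\theta\ge\lambda^\sigma\ge\kappa$. Counting names gives $2^\lambda\le\kappa$. $\square_{3.2}$

## §4 All ladder systems have uniformization; Whitehead groups

We use three known results.

- **(A)** Under GCH, Jensen's forcing for adding a $\square_\lambda$-sequence has size $\kappa$ and is $(\lambda+1)$-strategically closed (see [CFM]).
- **(B)** $\square_\lambda$ implies Shelah's principle $\mathrm{ADS}_\lambda$ (see [CFM]): there are cofinal sets $Y_\alpha\subseteq\lambda$ of order type $\sigma$, for $\alpha<\kappa$, any $\lambda$ of which have pairwise disjoint end segments.
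- **(C)** If $\theta^{<\theta}=\theta$ and $\kappa\le2^\theta$, then there are $g_\tau:\kappa\to\theta$, for $\tau<\theta$, such that every partial function from $\kappa$ to $\theta$ of size $<\theta$ is contained in some $g_\tau$ [EK].

*Proof of Theorem 0.2.*

**Step A: a free family.** Force with (A), obtaining $V_0$. GCH and cofinalities are preserved, and $S$ still does not reflect. To see that $S$ stays stationary, take $M$ as in the proof of 2.8. Play $\sigma$ rounds of the game inside $M$, forcing cofinally many ordinals below $M\cap\kappa$ into a given club. The strategy then provides an upper bound.

Choose $\langle\lambda_i:i<\sigma\rangle$ as in 2.1(b) with $\lambda_0>\theta$. Let $\eta_\alpha(i)$ be the image of $Y_\alpha\cap\lambda_i$ under a fixed injection of $[\lambda_i]^{<\sigma}$ into $\lambda_i$.

Suppose that end segments of $Y_\alpha$ and $Y_{\alpha'}$ are disjoint and both meet $\lambda_i$. Then the larger of their two first points belongs to only one of $Y_\alpha,Y_{\alpha'}$, so $\eta_\alpha(i)\ne\eta_{\alpha'}(i)$. Thus (B) gives 3.1(c).

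**Step B: the model.** Let $V_1=V_0^{\mathbb P}$, with $\mathbb P$ from 2.2. Hypothesis 3.1 holds in $V_1$, so we can let $V_2=V_1^{\mathbb R}$, with $\mathbb R$ from 3.2. Preservation of cofinalities and clause 1 of the theorem follow from 2.2 and 3.2(a),(c) by counting names. Fix $\langle g_\tau:\tau<\theta\rangle\in V_2$ as in (C).

**Step C: (i) implies (iii).** Let $\bar A$ satisfy (i) and let $\bar c$ be a bounded colouring. Pass to end segments, and replace the non-stationarily many exceptional $A_\delta$ by $\emptyset$. We may then assume that $|A_\delta\cap\gamma|<\theta$ for all $\gamma<\delta$, so $|A_\delta|\le\theta$. Fix $\mathbb R$-names for $\bar A$, $\bar c$ and the $g_\tau$ for which the trivial condition forces these properties.

Work in $V_1$. By the $\theta^+$-c.c., for each $\delta\in S$ there are $A^*_\delta\subseteq\delta$ of size $\le\theta$ and $\pi_\delta:\theta\to\lambda$ such that
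$$\Vdash\ \dot A_\delta\subseteq A^*_\delta\ \text{ and }\ \mathrm{Rang}(\dot c_\delta)\subseteq\mathrm{Rang}(\pi_\delta).$$
Let $\dot s_\delta(i)$ name the least $\tau<\theta$ such that $\pi_\delta\circ\dot g_\tau$ agrees with $\dot c_\delta$ on $\dot A_\delta\cap\beta^\delta_{i+1}$. Such a $\tau$ exists by (C). Let $\varepsilon_\delta,\alpha_\delta$ be given by 3.2(b) for $\dot s_\delta$.

Let $\pi^i_\delta$ be $\pi_\delta$ with all values $\ge\lambda_i$ replaced by $0$, and put
$$m^\delta_i=\bigl(i,\ \varepsilon_\delta,\ \eta_{\alpha_\delta}(i),\ \pi^i_\delta\bigr)\ \in\ K_i:=\{i\}\times\theta^+\times\lambda_i\times{}^\theta\lambda_i.$$
By GCH in $V_1$ we have $|K_i|=\lambda_i$. Also $\sup_{j<i}\lambda_j<\lambda_i$. So there is an injection $\mathrm{cd}:\bigcup_iK_i\to\lambda$ that maps each $K_i$ into $\lambda_i$.

Since $\mathrm{cf}(\beta^\delta_{i+1})>\theta$, we can choose $\gamma^\delta_i<\beta^\delta_{i+1}$ strictly above $A^*_\delta\cap\beta^\delta_{i+1}$. Apply $\circledast$ in $V_1$ with $e^\delta_i=\mathrm{cd}(m^\delta_i)$, obtaining $t$ and $E$.

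In $V_2$ define
$$f(\gamma)=\pi\bigl(g_{B_\varepsilon(i,y)}(\gamma)\bigr)\qquad\text{if }t(\gamma)=\mathrm{cd}(i,\varepsilon,y,\pi),$$
and $f(\gamma)=0$ if $t(\gamma)$ is not a code.

Fix $\delta\in S\cap E$. For all large $i$:

- $t$ is constantly $\mathrm{cd}(m^\delta_i)$ on $[\beta^\delta_i,\gamma^\delta_i)$;
- $B_{\varepsilon_\delta}(i,\eta_{\alpha_\delta}(i))=s_\delta(i)$;
- $\mathrm{Rang}(c_\delta)\subseteq\lambda_i$.

For such $i$, every $\gamma\in A_\delta\cap[\beta^\delta_i,\beta^\delta_{i+1})$ lies below $\gamma^\delta_i$, and therefore
$$f(\gamma)=\pi^i_\delta\bigl(g_{s_\delta(i)}(\gamma)\bigr)=c_\delta(\gamma).$$
The frame is continuous, so these intervals cover an end segment of $\delta$. Hence $f$ uniformizes $\bar c$ at $\delta$.

**Step D: the remaining clauses.** Clearly (iii) implies (ii). Since $2^\theta=2^\lambda=\kappa$ in $V_2$, (ii) implies (i) by 1.2(2). This proves clause 3. Every ladder is $\theta$-thin because $\sigma\le\theta$, so clause 2 follows from clause 3 and Fact 1.3. $\square_{0.2}$

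**4.1 Conclusion.** Consider singular $\lambda$ with $2^\lambda=\lambda^+$, and let $\theta$ be least with $2^\theta>\lambda$.

1) If $\theta<\sigma$ or $\theta=\lambda$, then every stationary $S\subseteq S^\kappa_\sigma$ carries a ladder system without 2-uniformization.

2) Every regular $\theta$ with $\sigma\le\theta<\lambda$ is consistent with a stationary $S\subseteq S^\kappa_\sigma$ on which all ladder systems have $\mu$-uniformization for all $\mu<\lambda$.

3) In no case does a ladder system on such an $S$ have $\lambda$-uniformization.

*Proof.* 1) For $\theta<\sigma$ use 1.2(3). If $\theta=\lambda$ then $\lambda$ is strong limit, since $2^\mu=\lambda$ with $\mu<\lambda$ would give $2^{\mu+\sigma}>\lambda$. So $(\dagger)$ applies.

2) Apply 0.2 over $L$, where a non-reflecting stationary $S\subseteq S^\kappa_\sigma$ exists.

3) This is 1.2(1). $\square_{4.1}$

In [Sh:667, §4], guessing of equalities is used to build non-Whitehead groups from relations involving differences of generators. In our model, rank one relations of this shape always give Whitehead groups. The deduction is the standard one from uniformization.

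**4.2 Conclusion.** In the model of 0.2 with $\sigma=\aleph_0$, assume

- (a) for $\delta\in S$, the sets $u_{\delta,n}\subseteq\delta$ $(n<\omega)$ are finite and non-empty, $\max u_{\delta,n}<\min u_{\delta,n+1}$, and their union is cofinal in $\delta$,
- (b) $m_{\delta,n}\in\mathbb Z$, and $y_{\delta,n}$ is an integer combination of $\{x_\gamma:\gamma\in u_{\delta,n}\}$ whose coefficients have greatest common divisor $1$,
- (c) $G$ is the abelian group generated by $x_\gamma$ $(\gamma<\kappa)$ and $z_{\delta,n}$ $(\delta\in S,\ n<\omega)$, with relators $r_{\delta,n}=m_{\delta,n}z_{\delta,n+1}-z_{\delta,n}-y_{\delta,n}$.

*Then* $\mathrm{Ext}(G,\mathbb Z)=0$.

*Proof.* Let $\psi$ be a homomorphism into $\mathbb Z$ from the subgroup generated by the relators. We must extend it to a homomorphism $\varphi$ on the free group on all the generators.

By (b), we can colour the ladder $\bigcup_nu_{\delta,n}$ with integers so that the induced value of $y_{\delta,n}$ is $-\psi(r_{\delta,n})$. Let $f$ uniformize this colouring, and put $\varphi(x_\gamma)=f(\gamma)$. For each $\delta$ there is $n_\delta$ such that $\varphi(y_{\delta,n})=-\psi(r_{\delta,n})$ for $n\ge n_\delta$. Put $\varphi(z_{\delta,n})=0$ for $n\ge n_\delta$, and solve the equations $\varphi(r_{\delta,n})=\psi(r_{\delta,n})$ downward for $n<n_\delta$. $\square_{4.2}$

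**4.3 Remark.** Two questions remain open here.

1) Conclusion 4.1 settles every regular value of $\theta$, and the value $\theta=\lambda$. It does not settle singular $\theta$ with $\sigma<\theta<\lambda$.

2) We do not know whether $2^\lambda=\lambda^+$ is consistent with a non-reflecting stationary $S\subseteq S^\kappa_\sigma$ such that *every* strongly $\kappa$-free abelian group $G$ of size $\kappa$ with $\Gamma(G)\subseteq S$ is Whitehead.
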